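\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{{\mathcal N}}
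\newcommand{\cE}{{\mathcal E}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\sv}{{\mathsf v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\Large\bf Orbits of walls in positive Grassmannians,\\[2mm]
equidistribution at the optimal scale\\[2mm]
and hyperk\"ahler periods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V_\Z$ be a lattice of signature $(p,q)$ and $\Gamma\subset O(V_\Z)$ an arithmetic group, assumed to be of congruence type if $p=1$ or $p=q=2$. A negative vector $r$ defines a wall in the space of positive $p$-planes, formed by the planes orthogonal to $r$. Amerik and Verbitsky proved that infinitely many $\Gamma$-orbits of walls have dense union. We show that for $q\geq5$ the walls of a single orbit, with $r$ primitive of square $-n$, pass within $O(n^{-1/2})$ of every point of a given compact set, and equidistribute in all shrinking balls of radius $\epsilon$ with $\epsilon\sqrt n\to\infty$. For equidistribution, neither the scale nor the condition $q\geq 5$ can be improved. For $q=4$ both results hold up to a power of $\log n$. For most $n$ the density bound $O(n^{-1/2})$ holds as soon as $q\geq3$, while for $q=2$ a power of $\log n$ is necessary and sufficient.
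\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is a density theorem of Amerik and Verbitsky. Let $V_\Z$ be a lattice with an integral symmetric bilinear form of signature $(p,q)$, where
\[ p\geq1,\qquad q\geq2,\qquad d:=p+q\geq4 . \]
Let $\Gamma$ be a subgroup of finite index in $O(V_\Z)$, and $\Gr_+$ the symmetric space of positive $p$-planes in $V=V_\Z\otimes\R$. The {\bf wall} of a negative vector $r$ is $S_r=\{W\in\Gr_+: W\perp r\}$. It has codimension $p$.

\begin{theorem}[{\cite[Theorem 1.2]{AV}}]\label{AVthm}
If a $\Gamma$-invariant set of primitive negative vectors of $V_\Z$ consists of infinitely many orbits, then the union of their walls is dense in $\Gr_+$.
\end{theorem}

The case $p=1$ goes back to \cite{AVcone}. The proofs use Ratner theory and give no rate. The aim of this paper is to find the scale at which one orbit of walls fills $\Gr_+$.

Put $Q(v)=-(v,v)$. Given $W\in\Gr_+$, write $v=v_++v_-$ with $v_+\in W$, $v_-\in W^\perp$, and use the Euclidean norm $|v|^2=(v_+,v_+)-(v_-,v_-)$. Thus $Q(v)=|v_-|^2-|v_+|^2$. The metric on $\Gr_+$ is given by the Hilbert--Schmidt norm on $T_W\Gr_+=\operatorname{Hom}(W,W^\perp)$. For a primitive negative $r\in V_\Z$ we write $n=Q(r)$ and
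\[
\delta_r(W)=\min_{v\in\Gamma r}\dist(W,S_v),\qquad
\cN_r(W,\epsilon)=\#\{v\in\Gamma r:\dist(W,S_v)\leq\epsilon\}.
\]
We fix a compact set $\Omega\subset\Gr_+$.

We assume throughout that $\Gamma$ is {\bf of congruence type}, that is, contains the image of a congruence subgroup of $\Spin(V_\Q)$. When $p\geq2$ and $d\geq5$ this holds for every $\Gamma$, because the congruence kernel of the spin group is then trivial (\cite{Kn}, \cite{Ra}; see \cite[Theorems 2, 3 and \S5]{PR}).

\begin{theorem}\label{main}
Suppose that $q\geq5$.
\begin{itemize}
\item[(i)] There is $K=K(V_\Z,\Gamma,\Omega)$ such that $\delta_r(W)\leq Kn^{-1/2}$ for all primitive negative $r$ and all $W\in\Omega$.
\item[(ii)] There are numbers ${\mathfrak c}(r)$, lying between two positive constants, such that
\begin{equation}\label{asymp}
\cN_r(W,\epsilon)=(1+o(1))\,{\mathfrak c}(r)\,n^{d/2-1}\epsilon^p
\end{equation}
as $\epsilon\to0$ and $\epsilon/n^{-1/2}\to\infty$, uniformly in $r$ and in $W\in\Omega$.
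\end{itemize}
\end{theorem}

By \eqref{distance} below, part (i) says that every orbit of primitive negative vectors meets a fixed neighbourhood $\{|v_+|\leq \mathrm{const}\}$ of the real subspace $W^\perp$. There is no Diophantine condition on $W$, and the codimension $p$ is arbitrary.

The next two theorems treat the smaller values of $q$. Put $A=2d^2+4$.

\begin{theorem}\label{smallq}
Suppose that $q\leq4$ and $d\geq5$. Then both parts of Theorem \ref{main} hold with $n^{-1/2}$ replaced by $n^{-\kappa}(\log 2n)^A$, where
\[ \kappa=\frac12-\frac{4-q}{2\min(p,4)}>0 . \]
In particular, $\kappa=1/2$ for $q=4$.
\end{theorem}

\begin{theorem}\label{most}
Let $(p,q)$ be any signature allowed in Theorem \ref{AVthm}. For each $\eta>0$ there is $K$ with the following property. For any $W\in\Omega$ and $X\geq1$, and for all positive integers $n\leq X$ with at most $\eta X$ exceptions, every primitive $r$ with $Q(r)=n$ satisfies
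\[
\delta_r(W)\leq\begin{cases}Kn^{-1/2}&\text{if } q\geq3,\\ Kn^{-1/2}(\log2n)^A&\text{if } q=2.\end{cases}
\]
\end{theorem}

These results are sharp in the following sense.

\begin{theorem}\label{sharp}
In (b)--(d), let $W\in\Gr_+$ be any rational plane.
\begin{itemize}
\item[(a)] If $\Omega$ has non-empty interior and $\Gamma$ acts trivially on $V_\Z/kV_\Z$ for some $k\geq2$, then $\max_\Omega\delta_r\gg n^{-1/2}$ for all primitive negative $r$.
\item[(b)] There are arbitrarily large $T_1<T_2$ with $\cN_r(W,T_1/\sqrt n)=\cN_r(W,T_2/\sqrt n)$ whenever $n$ is large. So, for any $\Gamma$, \eqref{asymp} does not extend to bounded $\epsilon\sqrt n$.
\item[(c)] If $q\leq4$, then $\cN_r(W,0)/n^{q/2-1}$ is unbounded, and the assertion of Theorem \ref{main}(ii) is false.
\item[(d)] If $q=2$, then $\delta_r(W)\geq n^{-1/2}(\log n)^{1/5}$ whenever $n$ lies outside a set of density zero. So the logarithm in Theorem \ref{most} cannot be removed.
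\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{main}(i) holds for {\em every} $n$ when $q=3$ or $4$. We also do not treat groups which are not of congruence type; these can occur only for $p=1$ or $p=q=2$.
\end{remark}

Let us compare this with earlier work. Equidistribution at a fixed scale is known in great generality \cite{EO}, and \cite{EMV} provides a polynomial rate with a small exponent. The best explicit rate that we know of comes from Sardari's optimal strong approximation theorem \cite{Sa}. For $d\geq5$ it places $v/\sqrt n$ within $n^{-1/4+o(1)}$ of a prescribed point of the quadric $Q=1$, and so leads to the exponent $1/4$ for walls. For approximation of points, $1/4$ is best possible. Our theorems double this exponent for $q\geq4$, and raise it to $1/3$ or $3/8$ for $q=3$, $p\geq3$. In the other cases of Theorem \ref{smallq} we do not improve on it. A related problem in the excluded signature $(1,2)$ is studied in \cite{Ba}.

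Theorem \ref{AVthm} was designed to bound the squares of MBM classes on hyperk\"ahler manifolds with $b_2\geq5$. We obtain a quantitative form of that bound, with a proof free of Ratner theory. The terminology is recalled in Section \ref{HK}.

\begin{corollary}\label{MBM}
Let $V_\Z$ be the second cohomology lattice of a simple hyperk\"ahler manifold, and $\Gamma$ its monodromy group. Suppose that a ball of radius $\rho\leq1$ centred in $\Omega$ consists of periods of hyperk\"ahler structures from the given component of the Teichm\"uller space. If $b_2\geq8$, every primitive MBM class satisfies $|(r,r)|\ll\rho^{-2}$. If $b_2=7,6,5$, the same holds with $2$ replaced by any number greater than $2,3,6$ respectively. The constants depend only on $V_\Z,\Gamma,\Omega$ and the exponent.
\end{corollary}

\noindent{\bf Idea of proof of the theorems:} We apply the circle method to a theta series supported near $W^\perp$. As in the work of G\"otze \cite{Go} and of Buterus, G\"otze, Hille and Margulis \cite{BGHM}, the series is bounded by the height of a lattice which moves along a horocycle. Moments of theta series are also used in \cite{KY}, for systems of forms. In our situation $SL_2(\R)$ acts on only $2q$ of the $2d$ coordinates. Hence sublattices of many different ranks are contracted at the maximal rate, whereas the sharp estimate of \cite{BGHM} uses the fact that the middle rank dominates. We get around this in two steps. First we show that the power $-2/q$ of the covolume of {\em any} sublattice is superharmonic. With the inequalities of Eskin, Margulis and Mozes \cite{EMM}, this bounds the critical moment up to logarithms. Then we remove the logarithms from all higher moments, using a version of the multiplicative inequality of Bentkus and G\"otze \cite{BG}.

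\section{Superharmonic functions, lattices and moments of the height}\label{moments}

\subsection{The height}

\begin{definition}
The {\bf height} of a lattice $\Lambda$ in a Euclidean space is $\alpha=\max_\Delta\covol(\Delta)^{-1}$. Here $\Delta$ runs over all subgroups of $\Lambda$, the covolume is taken in the span of $\Delta$, and $\covol(0)=1$.
\end{definition}

Thus $\alpha\geq1$. By Minkowski's theory of successive minima, for fixed $c>0$ and fixed dimension,
\begin{equation}\label{mink}
\alpha\asymp\#\{\lambda\in\Lambda:\|\lambda\|\leq c\}\asymp\sum_{\lambda\in\Lambda}e^{-c\|\lambda\|^2}.
\end{equation}
In particular, any ball of bounded radius contains $O(\alpha)$ lattice points.

Fix $W\in\Omega$. For $\sigma,\tau$ in the upper half-plane $\HH$, define a norm on $V\oplus V$ by
\[
\|(h,m)\|^2_{\sigma,\tau}=\frac{|m_+-\sigma h_+|^2}{\Im\sigma}+\frac{|m_--\tau h_-|^2}{\Im\tau},
\]
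where $|m-(x+iy)h|^2=|m-xh|^2+y^2|h|^2$. Let $\alpha(\sigma,\tau)$ be the height of $\Lambda=V_\Z\oplus V_\Z$ in this norm. It has three elementary properties.
\begin{itemize}
\item[(H1)] $\alpha(\gamma\sigma,\gamma\tau)=\alpha(\sigma,\tau)$ for $\gamma\in SL_2(\Z)$. Indeed, the two norms differ by an integral unimodular substitution in $h,m$.
\item[(H2)] Moving $\tau$ a hyperbolic distance $t$ changes every covolume, and hence $\alpha$, by a factor at most $e^{qt/2}$. Indeed, $q$ orthogonal directions are scaled by $e^{t/2}$, another $q$ by $e^{-t/2}$, and the rest are unchanged. For $\sigma$ the factor is at most $e^{pt/2}$.
\item[(H3)] $\alpha(x_1+i,x_2+i)\ll1$ uniformly in $x_1,x_2\in\R$ and $W\in\Omega$. Indeed, the norm of $(h,m)$ is at least $|h|$, and equals $|m|$ if $h=0$.
\end{itemize}
In the rest of this section $\sigma$ is fixed and we use only (H2). So the results hold for an arbitrary lattice $\Lambda\subset V\oplus V$, with constants independent of $\Lambda$, $\sigma$ and $W$.

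\subsection{The critical moment}

\begin{lemma}\label{super}
For every subgroup $\Delta\subset\Lambda$, the function $\tau\mapsto\covol(\Delta)^{-2/q}$ is superharmonic on $\HH$.
\end{lemma}

\begin{pf}
Put $u=\log\covol(\Delta)^2$. Fix a point of $\HH$, let $\langle\cdot,\cdot\rangle$ be the corresponding scalar product, and let $\Pi$ be the orthogonal projection to the span of $\Delta$. Along a unit speed geodesic through this point the scalar product is $\langle e^{tB}\cdot,\cdot\rangle$. Here $B$ is symmetric, vanishes on $W\otimes\R^2$, and acts on $W^\perp\otimes\R^2$ through a reflection of $\R^2$. Perpendicular geodesics give anticommuting operators. Expanding $\log\det(\Pi e^{tB}|_{\operatorname{im}\Pi})$ we find
\[
u'=\tr \Pi B,\qquad u''=\tr \Pi B^2-\tr\Pi B\Pi B=\tfrac12\|[\Pi,B]\|^2,
\]
with the Hilbert--Schmidt norm.

Take two perpendicular geodesics, the first in the direction of $\nabla u$, with operators $B_1,B_2$. Since $B_2^2B_1=B_1$ and $B_2B_1B_2=-B_1$,
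\[
2|\nabla u|=2\tr\Pi B_1=\tr\big([\Pi,B_2]B_2B_1\big)\leq\sqrt{2q}\,\|[\Pi,B_2]\| .
\]
Therefore the Laplacian satisfies $\nabla^2u\geq\frac12\|[\Pi,B_2]\|^2\geq|\nabla u|^2/q$. This is the inequality $\nabla^2e^{-u/q}\leq0$.
\end{pf}

For an interval $J\subset\R$ with midpoint $x_J$ and length $|J|$, put $\tau_J=x_J+i|J|$.

\begin{proposition}\label{critical}
For $0<y\leq|J|$,
\[
\frac1{|J|}\int_J\alpha(\sigma,x+iy)^{2/q}\,dx\ll\Big(1+\log\frac{|J|}y\Big)^{d^2}\alpha(\sigma,\tau_J)^{2/q}.
\]
\end{proposition}

\begin{pf}
We use the weighted sum of \cite{EMM} and, as in \cite{BGHM}, compare it with a spherical function. Let $\Av$ be the operator of averaging over hyperbolic circles of radius $1$. For $0\leq j\leq2d$, let $f_j(\tau)$ be the maximum of $\covol(\Delta)^{-2/q}$ over primitive subgroups of rank $j$. By (H2), $\log f_j$ is $1$-Lipschitz.

Let $\Delta$ realize $f_j(\tau)$. If it realizes $f_j$ on the whole unit circle about $\tau$, then $\Av f_j(\tau)\leq f_j(\tau)$ by Lemma \ref{super}. Otherwise there is a primitive $\Delta'\neq\Delta$ of rank $j$ with $\covol(\Delta')^{-2/q}\geq e^{-2}f_j$ at $\tau$. The groups $\Delta\cap\Delta'$ and $\Delta+\Delta'$ have ranks $j-k$ and $j+k$ with $k\geq1$, and
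\[ \covol(\Delta\cap\Delta')\covol(\Delta+\Delta')\leq\covol(\Delta)\covol(\Delta') \]
(\cite[Lemma 5.6]{EMM}). So in this case $\Av f_j\leq ef_j\leq e^2\sqrt{f_{j-k}f_{j+k}}$ at $\tau$.

For $0<\epsilon\leq1$ put $f=\sum_j\epsilon^{j(2d-j)}f_j$. The exponent $j(2d-j)$ exceeds the mean of its values at $j\pm k$ by $k^2$. Hence
\[
\Av f\leq(1+2de^2\epsilon)f,\qquad \epsilon^{d^2}\alpha^{2/q}\leq f\leq(2d+1)\alpha^{2/q}.
\]

Let $t=1+\log(|J|/y)$ and $g(\tau)=(\Im\tau/|J|)^{-1/t}$. The function $\log\Im\tau$ is strictly superharmonic, so its mean on the unit circle about $i$ is a negative number $-b$. By homogeneity and Jensen's inequality, $\Av g=\lambda g$ with $\lambda\geq e^{b/t}$. Choose $\epsilon\asymp1/t$ with $1+2de^2\epsilon<\lambda$.

Let $\bar f,\bar g$ be the averages of $f,g$ under rotations about $\tau_J$. Let $\tau_0$ minimize $\bar f/\bar g$ on the closed disc of radius $t+1$ about $\tau_J$. If $\tau_0$ were within distance $t$ of the centre, we would get $\Av\bar f(\tau_0)\geq\lambda\bar f(\tau_0)$, which is false. So its distance from the centre is between $t$ and $t+1$, and
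\[ \bar f(\tau_0)\leq \bar g(\tau_0)f(\tau_J)\leq e^2f(\tau_J). \]
As $\log f$ is $1$-Lipschitz, $\bar f\ll f(\tau_J)$ at all distances $t+O(1)$ from $\tau_J$. An annulus of this kind, of area $O(|J|/y)$, contains the box $J+i[y,2y]$. The integral of $f$ over the box is $\asymp y^{-1}\int_Jf(x+iy)\,dx$. Thus $\int_Jf(x+iy)\,dx\ll|J|f(\tau_J)$, and the proposition follows.
\end{pf}

\subsection{Higher moments}

\begin{proposition}\label{higher}
Let $\beta>2/q$, and suppose that $\alpha(\sigma,\tau_J)\leq C$. Then for $0<y\leq|J|$,
\[
\frac1{|J|}\int_J\alpha(\sigma,x+iy)^{\beta}\,dx\ll_{\beta,C}(|J|/y)^{\beta q/2-1}.
\]
\end{proposition}

\begin{pf}
Applying the map $(h_-,m_-)\mapsto(|J|^{1/2}h_-,|J|^{-1/2}(m_--x_Jh_-))$ to $\Lambda$, we may assume that $J=[-\frac12,\frac12]$. Put $\phi(x,y)=y\,\alpha(\sigma,x+iy)^{2/q}$. By (H2), $\phi$ is non-decreasing in $y$, and bounded for $x\in J$, $y\leq1$. Proposition \ref{critical} says that for any interval $J'$ of length at least $y$,
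\begin{equation}\label{phiint}
\int_{J'}\phi(x,y)\,dx\ll y\,\big(1+\log(|J'|/y)\big)^{d^2}\phi(x_{J'},|J'|).
\end{equation}

We first prove the analogue of the inequality of \cite{BG}: for $x_1,x_2\in J$ with $\xi=|x_1-x_2|>0$,
\begin{equation}\label{mult}
\phi(x_1,y)\,\phi(x_2,y)\ll(\xi+y/\xi)^2 .
\end{equation}
Let $U(a,b)$ be the number of $(h,m)\in\Lambda$ such that $(h_+,m_+)$ has norm at most $2$, $|h_-|\leq a$ and $|m_--x_1h_-|\leq b$. Since $\alpha(\sigma,x_1+i)\ll1$, covering by balls gives $U(a,b)\ll(1+a)^q(1+b)^q$. Let $\Lambda_j$ be the set of lattice points with $\|\cdot\|_{\sigma,x_j+iy}\leq1$, and consider the addition map $\Lambda_1\times\Lambda_2\to\Lambda$. Its image has at most $U(2y^{-1/2},2y^{1/2}+\xi y^{-1/2})$ elements. If two pairs have the same sum, the difference $(h,m)$ of their first entries satisfies $|m_--x_jh_-|\leq2y^{1/2}$ for both $j$. So each fibre has at most $U(4y^{1/2}/\xi,2y^{1/2})$ elements. Therefore
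\[
\#\Lambda_1\cdot\#\Lambda_2\ll\big(y^{-1/2}(1+\xi y^{-1/2})(1+y^{1/2}/\xi)\big)^q\ll y^{-q}(\xi+y/\xi)^q,
\]
and \eqref{mult} follows from \eqref{mink}.

Let $0<\delta\ll1$ and $E_\delta=\{x\in J:\phi(x,y)\geq\delta\}$. Let $\eta\leq\frac12$ be a sufficiently small constant multiple of $\delta$, and put ${\mathcal L}=\log^{d^2}(2/\eta)$. By \eqref{mult}, the distance between two points of $E_\delta$ is either at least $\eta$ or at most $y/\eta$. We claim that
\begin{equation}\label{level}
\delta\,|E_\delta|\ll y\,{\mathcal L}^2 .
\end{equation}
If $\eta^2\leq2y$, this follows from \eqref{phiint} with $J'=J$. Otherwise choose a maximal $\eta$-separated subset $\{x_k\}$ of $E_\delta$. The intervals of length $2y/\eta\leq\eta$ centred at the $x_k$ cover $E_\delta$. By \eqref{phiint} and monotonicity,
\[
\delta|E_\delta|\ll y{\mathcal L}\sum_k\phi(x_k,2y/\eta)\leq y{\mathcal L}\sum_k\phi(x_k,\eta).
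\]
By (H2) and separation, the last sum is $\ll\eta^{-1}\int_J\phi(x,\eta)\,dx$, which is $\ll{\mathcal L}$ by \eqref{phiint}. This proves \eqref{level}.

Since $\beta q/2>1$, summing over dyadic $\delta$ gives $\int_J\phi(x,y)^{\beta q/2}dx\ll y$, as required.
\end{pf}

\section{Theta series and integral points near a subspace}\label{theta}

Let $D$ be the absolute value of the discriminant of $V_\Z$. Fix an integer $z\geq100$ and a positive integer $N$ divisible by $4D^2$ and by all primes up to $z$. Let $L=r_0+NV_\Z$, where $r_0$ is primitive. The covolume of $NV_\Z$ is $\sv=N^d\sqrt D$. Unless stated otherwise, implied constants may depend on $V_\Z$, $\Omega$ and $N$. We write $e(x)=e^{2\pi ix}$.

For $W\in\Omega$ and $T,R>0$ put
\[
w(v)=\exp\Big(-\frac{2\pi|v_+|^2}{T^2}-\frac{2\pi|v_-|^2}{R^2}\Big),\qquad
\nu_L(n;T,R)=\sum_{v\in L,\ Q(v)=n}w(v).
\]
Let $I(\xi)=\int_Vw(v)e(\xi Q(v))\,dv$, so that
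\[ |I(\xi)|=2^{-d/2}|\xi+iT^{-2}|^{-p/2}|\xi+iR^{-2}|^{-q/2}. \]
The {\bf singular integral} is $\fI(n;T,R)=\int_\R I(\xi)e(-n\xi)\,d\xi$. By Fourier inversion, for $n>0$,
\begin{equation}\label{singint}
\fI(n;T,R)=\omega_q\int_{\R^p}e^{-2\pi|u|^2/T^2-2\pi(n+|u|^2)/R^2}(n+|u|^2)^{q/2-1}du,
\end{equation}
where $\omega_q$ is half the area of the unit sphere in $\R^q$. For $T\leq R$ and $R^2\leq n\leq2R^2$ this is $\asymp T^pR^{q-2}$, with constants depending only on $p,q$.

For $x\in\Q$, let $G(x)$ be the mean value of the periodic function $e(xQ(v))$ on $L$. The truncated {\bf singular series} is
\[
\fS_L(n;T)=\sum_{c\leq T}\ \sum_{a\in(\Z/c)^\times}G(a/c)\,e(-an/c).
\]

\subsection{The circle method}

For $s=1,2$ put $\chi_s=\min(sp/2,2)$ and
\[
\cE_s=\begin{cases}T^{-\chi_s}&\text{if } sq>4,\\ T^{-\chi_s}R^{2-sq/2}(\log2R)^{d^2+1}&\text{if } sq\leq4.\end{cases}
\]

\begin{proposition}\label{circle}
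Let $1\leq T\leq R$ and $E(n)=\nu_L(n;T,R)-\sv^{-1}\fS_L(n;T)\fI(n;T,R)$. Then
\[
\sup_{n\in\Z}|E(n)|\ll T^pR^{q-2}\cE_1,\qquad \sum_{n\in\Z}|E(n)|^2\ll R^2\,(T^pR^{q-2})^2\,\cE_2 .
\]
\end{proposition}

\begin{pf}
The $E(n)$ are the Fourier coefficients of $\theta-\theta_0$, where
\[
\theta(x)=\sum_{v\in L}w(v)e(xQ(v)),\qquad \theta_0(x)=\sv^{-1}\sum_{a/c\in\Q,\ c\leq T}G(a/c)I(x-a/c),
\]
all fractions being reduced. Put $P=T^pR^q$. It suffices to prove that
\begin{equation}\label{goal}
\int_0^1|\theta-\theta_0|^s\,dx\ll P^sR^{-2}\cE_s\qquad(s=1,2).
\end{equation}

Use the Farey dissection of order $\lfloor T\rfloor$, and write $x=a/c+\xi$ on the arc of $a/c$. This arc contains $\{c|\xi|\leq1/(2T)\}$ and is contained in $\{c|\xi|\leq1/T\}$. Let $\sigma=x+iT^{-2}$ and $\tau=x+iR^{-2}$. Choose $\gamma\in SL_2(\Z)$ with $\gamma(a/c)=\infty$, and put
\[
Y=\Im\gamma\sigma=\frac{T^{-2}}{c^2(\xi^2+T^{-4})}\geq\frac12,\qquad Z=\Im\gamma\tau=\frac{R^{-2}}{c^2(\xi^2+R^{-4})} .
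\]
Then $c^{-d/2}|I(\xi)|\asymp P^{1/2}Y^{p/4}Z^{q/4}$. Integrating over each arc and summing over $a/c$, we get
\begin{equation}\label{YZ}
\int_0^1Y^b\ll T^{2b-2},\quad \int_0^1Z^b\ll R^{2b-2}\quad(b>1);\qquad \int_0^1(Y^b+Z^b)\ll\log2T\quad(0<b\leq1).
\end{equation}

For $m$ in the dual lattice $(NV_\Z)^*$, let $G(a/c,m)$ be the mean of $e((aQ(v)+(m,v))/c)$ on $L/cNV_\Z$. Squaring and summing over one variable gives
\[
|G(a/c,m)|^2\leq c^{-d}\,\#\{h\in V_\Z/cV_\Z: 2N^2(h,V_\Z)\subset c\Z\}\ll c^{-d}.
\]
In particular $G(a/c)\ll c^{-d/2}$.

\medskip\noindent{\bf Step 1: the other fractions.}
On the arc of $a/c$, any other fraction $a'/c'$ with $c'\leq T$ has $|c'x-a'|\geq1/(2T)$, and contributes $O(|c'x-a'|^{-d/2})$ to $\theta_0(x)$. At most $1+4Tu$ of them have $|c'x-a'|\leq u$. Indeed, the vectors $(c',a')$, ordered by slope, span with the origin non-overlapping triangles of area at least $\frac12$ in a parallelogram of area $2Tu$. So the total contribution of these fractions is $\ll T^{d/2}\leq P^{1/2}$.

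\medskip\noindent{\bf Step 2: the range $c|\xi|\leq1/R$.}
Here $Z\geq\frac12$. Poisson summation on the cosets of $cNV_\Z$ gives
\[
\theta(x)=\sv^{-1}\sum_{m\in(NV_\Z)^*}G(a/c,m)\int_Vw(v)\,e\big(\xi Q(v)-(m,v)/c\big)\,dv .
\]
The integral has absolute value $|I(\xi)|\exp(-\frac\pi2(Y|m_+|^2+Z|m_-|^2))$. The term $m=0$ is the term of $a/c$ in $\theta_0$. For some constant $c_0>0$, the other terms contribute
\[
\ll P^{1/2}Y^{p/4}Z^{q/4}e^{-c_0\min(Y,Z)}\ll P^{1/2}(Y^{p/4}+Z^{q/4}).
\]

\medskip\noindent{\bf Step 3: the range $c|\xi|>1/R$.}
Here $Z\leq1$, so the term of $a/c$ in $\theta_0$ is $\ll P^{1/2}Y^{p/4}$. We bound $\theta$ by Weyl differencing, as in \cite{Go}. We have
\[
|\theta(x)|^2=\sum_{h\in NV_\Z}w(h)^{1/2}\sum_{u\in L+h/2}w(u)^2e(-2x(u,h)).
\]
Poisson summation in $u$ and \eqref{mink} give
\begin{equation}\label{weyl}
|\theta(x)|^2\ll P\sum_{h\in NV_\Z}\ \sum_{m\in(NV_\Z)^*}\exp\big(-\pi\|(h,m/2)\|_{\sigma,\tau}^2\big)\ll P\,\alpha(\sigma,\tau),
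\end{equation}
because $(h,m/2)\in(2ND)^{-1}\Lambda$.

Cover the range by the pieces $U\leq|\xi|\leq2U$, where $U=2^j/(cR)\leq1/(cT)$ and $j\geq0$. Note that
\[ R^{-2}\leq c^2U^2\leq\min(T^{-2},U). \]
Cover each piece by intervals $J$ of length $c^2U^2$ which lie in $U\leq|\xi|\leq3U$ and have total length $O(U)$. On them, the expression defining $Y$ is comparable to its value $Y_U\geq\frac12$ at $\xi=U$.

For $x\in J$, the point $\sigma$ stays at bounded distance from $\sigma_J=x_J+iT^{-2}$. Put $\sigma^*=\gamma^{-1}(\Re\gamma\sigma_J+i)$. By (H2),
\[ \alpha(\sigma,\tau)\ll Y_U^{p/2}\alpha(\sigma^*,\tau). \]
Also $\Im\gamma\tau_J\asymp|J|/(c^2U^2)=1$, so $\alpha(\sigma^*,\tau_J)\ll1$ by (H1)--(H3). We now use \eqref{weyl}, and apply Proposition \ref{higher} with $\beta=s/2$ if $sq>4$, and Proposition \ref{critical} if $sq\leq4$. This yields
\[
\int_J|\theta|^s\ll P^{s/2}\,\Phi\,Y_U^{sp/4}|J|,\qquad
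\Phi=\begin{cases}(R/T)^{sq/2-2}&\text{if } sq>4,\\ (\log2R)^{d^2}&\text{if } sq\leq4.\end{cases}
\]
Finally, $UY_U^{sp/4}\ll\int_{U/4}^{U/2}Y^{sp/4}d\xi$, and these intervals of integration lie in the arc and do not overlap.

\medskip
Adding up the three steps, we obtain
\[
\int_0^1|\theta-\theta_0|^s\ll P^{s/2}\Big(\Phi\int_0^1Y^{sp/4}+\int_0^1Z^{sq/4}\Big).
\]
By \eqref{YZ}, the first integral on the right is $\ll T^{sp/2-\chi_s}\log2T$. Divide by $P^sR^{-2}=P^{s/2}T^{sp/2}R^{sq/2-2}$. For $sq>4$ the result is
\[ \ll T^{-\chi_s-(sq/2-2)}\log2T+T^{-sp/2}\ll T^{-\chi_s}. \]
For $sq\leq4$ it is $\ll T^{-\chi_s}R^{2-sq/2}(\log2R)^{d^2+1}$. This proves \eqref{goal}.
\end{pf}

\subsection{The singular series}

Write $(r_0,V_\Z)=b\Z$ with $b>0$. Since $r_0$ is primitive, $b$ divides $D$. So $b$ also generates the ideal $(r_0,V_\Z)+N\Z$, which depends only on $L$. Put $M=2bN$.

\begin{lemma}\label{series}
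We have $Q\equiv Q(r_0)\bmod M$ on $L$. For integers $n$ in this residue class, the following holds.
\begin{itemize}
\item[(a)] If $d\geq5$, then $\fS_L(n;T)=\fS_L(n)+O(T^{2-d/2})$, where $|\fS_L(n)/M-1|\leq1/5$.
\item[(b)] If $M\leq T\leq R/\sqrt M$, then the sum of $|\fS_L(n;T)/M-1|^2$ over those $n$ which lie in $[R^2,2R^2]$ is $\ll R^2/(Mz^2)$, with an absolute constant.
\end{itemize}
\end{lemma}

\begin{pf}
We have $Q(r_0+Nu)=Q(r_0)+MF(u)$, where
\[ F(u)=-\frac{(r_0,u)}b+\frac N{2b}Q(u). \]
The integer $N/2b$ has the same prime divisors as $N$. For $t\in\Q/\Z$ with denominator $k$, let $g(t)$ be the mean of $e(tF(u))$ on $V_\Z$. Choose $u_0$ with $(r_0,u_0)=b$. If a prime $\ell$ divides both $k$ and $N$, then translation by $(k/\ell)u_0$ changes $F$ by $-k/\ell$ modulo $k$, so $g(t)=0$. If $k$ is prime to $N$, then $g(t)$ is a non-degenerate Gauss sum, so $|g(t)|=k^{-d/2}$. In particular, $g(t)=0$ for $1<k\leq z$.

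Write $n=Q(r_0)+Mn'$. Then $G(x)e(-xn)=g(Mx)e(-Mxn')$, so
\[
\fS_L(n;T)=M\sum_{t\in\Q/\Z}\varpi(t)g(t)e(-tn').
\]
Here $\varpi(t)\in[0,1]$ is the proportion of solutions $x\in\Q/\Z$ of $Mx=t$ with denominator at most $T$. It vanishes for $k>T$ and equals $1$ for $k\leq T/M$.

Part (a) follows, since $\sum_{k>z}k^{1-d/2}\leq2z^{-1/2}\leq1/5$. By the large sieve inequality, the sum in (b) is $\ll(R^2/M+T^2)\sum_{k>z}k^{1-d}\ll R^2/(Mz^2)$.
\end{pf}

\section{Orbits of walls: density, equidistribution and sharpness}

\subsection{Distances and orbits}

For a negative vector $v$ one has
\begin{equation}\label{distance}
\sinh\dist(W,S_v)=|v_+|/\sqrt{Q(v)} .
\end{equation}
To see this, normalize $Q(v)=1$ and write $|v_+|=\sinh t$, $|v_-|=\cosh t$. A hyperbolic rotation in the plane of $v_+,v_-$ takes $W$ to $S_v$ along a path of length $t$. Conversely, the derivative of $|v_+|^2$ along a unit tangent vector $B\in\operatorname{Hom}(W,W^\perp)$ has absolute value $2|(Bv_+,v_-)|\leq2\sinh t\cosh t$. So $t$ is a $1$-Lipschitz function of $W$ which vanishes on $S_v$.

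The next lemma is a standard consequence of strong approximation. We include the proof because the modulus has to be independent of $n$.

\begin{lemma}\label{orbits}
There is $N_0=N_0(V_\Z,\Gamma)$ such that any two primitive vectors $r,r'$ with $Q(r)=Q(r')>0$ and $r\equiv r'\bmod N_0V_\Z$ lie in one $\Gamma$-orbit. In particular, there are at most $N_0^d$ orbits of primitive vectors for each $n>0$.
\end{lemma}

\begin{pf}
Let ${\bf G}=\Spin(V_\Q)$. The group $\Gamma$ contains the image of ${\bf G}(\Q)\cap\prod_\ell K_\ell$. Here the $K_\ell$ are compact open subgroups, and $K_\ell={\bf G}(\Z_\ell)$ outside a finite set $\Sigma$ of primes which contains the divisors of $2D$. We first choose $N_0$ so that $r'\in K_\ell r$ for all $\ell$.

Let $\ell\notin\Sigma$. By Witt's theorem, the orthogonal group modulo $\ell$ is transitive on non-zero vectors of a given square. Since $d\geq4$, a stabilizer contains the orthogonal group of a non-degenerate plane, and hence elements of any determinant and spinor norm. So ${\bf G}({\mathbb F}_\ell)$ is transitive as well, and Hensel's lemma gives $r'\in K_\ell r$.

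Let $\ell\in\Sigma$. Since $\mathfrak{so}(V)v=v^\perp$ for $v\neq0$, the map $(g,v)\mapsto(v,gv)$ is a submersion to the $\ell$-adic manifold of pairs of non-zero vectors with equal squares. So the pairs $(v,gv)$ with $g\in K_\ell$ form a neighbourhood of the diagonal. The primitive vectors of $V_\Z\otimes\Z_\ell$ form a compact set. Hence this neighbourhood contains all pairs of primitive vectors with equal squares which are congruent modulo a certain power of $\ell$. Let $N_0$ be the product of these powers.

The space $r^\perp$ is indefinite of dimension at least $3$. Therefore the spinor norm on $SO(r^\perp)(\Q)$ is surjective, and the stabilizer ${\bf H}=\Spin(r^\perp)$ has strong approximation: ${\bf H}(\Q)$ is dense in its group of finite adelic points (\cite[101:8, 104:4]{OM}, \cite[Chapter 10]{Ca}). The first fact and Witt's theorem give $g\in{\bf G}(\Q)$ with $gr=r'$. The open sets ${\bf H}(\Q_\ell)\cap g^{-1}K_\ell$ are non-empty, and equal ${\bf H}(\Z_\ell)$ for almost all $\ell$. By the second fact they contain a common $h\in{\bf H}(\Q)$. Then the image of $gh$ lies in $\Gamma$ and takes $r$ to $r'$.
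\end{pf}

From now on, the modulus $N$ of Section \ref{theta} is also divisible by $N_0$.

\subsection{Every orbit}

\begin{pf}[Proof of Theorems \ref{main} and \ref{smallq}]
Fix $z=100$ and a corresponding $N$. Let $R=\sqrt n$ and $1\leq T\leq R$. By Lemma \ref{orbits}, $\Gamma r$ is the set of all primitive solutions of $Q(v)=n$ in those cosets $L$ of $NV_\Z$ which meet $\Gamma r$.

Fix such an $L$. No vector of $L$ is divisible by a prime factor of $N$. For $k$ prime to $N$, the set $L_k=\{v\in V_\Z:kv\in L\}$ is again the coset of a primitive vector. It has the same $M$ as $L$, and $Q\equiv n/k^2\bmod M$ on it when $k^2\mid n$. By M\"obius inversion,
\[
\sum_{v\in L\cap\Gamma r}w(v)=\sum_{k^2\mid n,\ (k,N)=1}\mu(k)\,\nu_{L_k}(n/k^2;T/k,R/k).
\]
We claim that
\begin{equation}\label{kterm}
\nu_{L_k}\Big(\frac n{k^2};\frac Tk,\frac Rk\Big)=\sv^{-1}k^{2-d}\fS_{L_k}\Big(\frac n{k^2}\Big)\fI(n;T,R)+O\big(k^{-\max(q-2,\,q/2)}T^pR^{q-2}\cE_1\big).
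\end{equation}
For $k\leq T$ this follows from Proposition \ref{circle}, Lemma \ref{series}(a) and the homogeneity of \eqref{singint}; note that $T^{2-d/2}\ll\cE_1$ for all $1\leq T\leq R$, and that $\chi_1<p$. For $k>T$ the left side is at most $\nu_{L_k}(n/k^2;1,R/k)$. By Proposition \ref{circle}, this is absorbed by the error term of \eqref{kterm}, and so is the main term.

By Lemma \ref{series}(a), the sum $\sum_k\mu(k)k^{2-d}\fS_{L_k}(n/k^2)$ lies between $M/2$ and $2M$, since every $k\neq1$ in it exceeds $100$. Summing over $k$ and over the at most $N^d$ cosets $L$, we get
\begin{equation}\label{weighted}
\sum_{v\in\Gamma r}w(v)={\mathfrak s}(r)\,\fI(n;T,R)\,(1+O(\cE)).
\end{equation}
Here ${\mathfrak s}(r)\asymp1$ does not depend on $W$ or $T$. The error is $\cE=\cE_1$ for $q\geq5$, and $\cE=\cE_1\log2R$ for $q\leq4$.

It remains to remove the Gaussian weight. Put $\epsilon_n=n^{-1/2}$ if $q\geq5$, and $\epsilon_n=n^{-\kappa}(\log2n)^A$ otherwise. The values of $\kappa$ and $A$ are chosen so that
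\[ \cE\ll(\epsilon_n\sqrt n/T)^{\chi_1}. \]
Take any sequence of triples $(r,W,\epsilon)$ with $W\in\Omega$, $\epsilon\to0$ and $\epsilon/\epsilon_n\to\infty$. Put $\rho=\sqrt n\sinh\epsilon$. For fixed $\lambda>0$, define $T$ by $2\pi(T^{-2}+R^{-2})=\lambda\rho^{-2}$. Far enough along the sequence this is possible, with $T\asymp_\lambda\rho$ and $1\leq T\leq R$. Also $\cE\to0$. On the quadric $Q=n$ we have $w(v)=e^{-2\pi}e^{-\lambda|v_+|^2/\rho^2}$. So \eqref{weighted} and \eqref{singint} give
\[
\frac1{\omega_q{\mathfrak s}(r)n^{q/2-1}\rho^p}\sum_{v\in\Gamma r}e^{-\lambda|v_+|^2/\rho^2}\longrightarrow\int_{\R^p}e^{-\lambda|u|^2}du
\]
for every $\lambda>0$.

Convergence of the Laplace transforms of positive measures on $[0,\infty)$ implies convergence of their distribution functions at the continuity points of the limit \cite[XIII.1]{Fe}. Hence the number of $v\in\Gamma r$ with $|v_+|\leq\rho$ is asymptotic to ${\mathfrak c}(r)n^{q/2-1}\rho^p$, where ${\mathfrak c}(r)$ is $\omega_q{\mathfrak s}(r)$ times the volume of the unit ball in $\R^p$. By \eqref{distance}, this is \eqref{asymp}.

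Finally, suppose that $\delta_r(W)/\epsilon_n\to\infty$ along some sequence with $W\in\Omega$. Then $n\to\infty$, since a bounded range of $n$ gives finitely many orbits. So we can choose $\epsilon<\delta_r(W)$ with $\epsilon\to0$ and $\epsilon/\epsilon_n\to\infty$. Then $\cN_r(W,\epsilon)=0$, contradicting \eqref{asymp}. This proves the density statements.
\end{pf}

\subsection{Most orbits}

\begin{pf}[Proof of Theorem \ref{most}]
We choose in turn a large $z$, a corresponding $N$, and a large $T_0\geq2DN$. Let $R$ be large in terms of these. Put $T=T_0$ if $q\geq3$, and $T=T_0(\log2R)^A$ if $q=2$. In both cases $\cE_2\ll1/T_0$.

Let $L=r_0+NV_\Z$. Call an integer $n\in[R^2,2R^2]$ with $n\equiv Q(r_0)\bmod M$ {\bf good} for $L$ if
\[
\frac12\leq\frac{\sv\,\nu_L(n;T',R)}{M\,\fI(n;T',R)}\leq2\qquad\text{for }T'=T\text{ and }T'=2T,
\]
and {\bf bad} otherwise. By Proposition \ref{circle}, Lemma \ref{series}(b) and Chebyshev's inequality, the number of bad $n$ is $O(R^2/(Mz^2))+O_N(R^2/T_0)$, with the first constant absolute. For $T_0$ large this is at most $CR^2/(Nz^2)$, with $C$ absolute.

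Let $n$ be good. The vectors with $|v_+|>BT$ contribute at most $e^{-3\pi B^2/2}\nu_L(n;2T,R)$ to $\nu_L(n;T,R)$. For a suitable $B=B(p,q)$ this is less than $\nu_L(n;T,R)$. So there is $v\in L$ with $Q(v)=n$ and $|v_+|\leq BT$.

Now sort the primitive vectors $r$ by their {\bf type}, the pair $(r\bmod N_0,\ Q(r)\bmod 2DN)$. Choose one vector $r_0$ of each type. This gives at most $2DN_0^dN$ cosets $L$. Discard the integers in $[R^2,2R^2]$ which are bad for one of these cosets, and those divisible by the square of a prime greater than $z$. We have discarded at most
\[ \big(2CDN_0^dz^{-2}+2z^{-1}\big)R^2 \]
integers, which is at most $\eta R^2/2$ if $z$ was chosen large enough.

Let $r$ be primitive, with $n=Q(r)\in[R^2,2R^2]$ not discarded, and let $L$ be the coset chosen for its type. Since $M$ divides $2DN$, the integer $n$ is good for $L$, and we obtain $v$ as above. A prime dividing $v$ would exceed $z$, and its square would divide $n$. So $v$ is primitive. As $v\equiv r\bmod N_0$, Lemma \ref{orbits} gives $v\in\Gamma r$. Hence $\delta_r(W)\leq BT/\sqrt n$ by \eqref{distance}.

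We conclude by summing over $R^2=2^j\leq X$. The finitely many orbits with small $n$ are covered by increasing $K$.
\end{pf}

\subsection{Sharpness}

\begin{pf}[Proof of Theorem \ref{sharp}]
(a) The union of the planes $W\in\Omega$ contains an open cone, and such a cone meets every coset of $kV_\Z^*$ in $V_\Z^*$. So there are $W_1,\dots,W_d\in\Omega$ and $\lambda_j\in W_j\cap V_\Z^*$ which are congruent modulo $k$ to a basis of $V_\Z^*$. If $r$ is primitive, then $(\lambda_j,r)\not\equiv0\bmod k$ for some $j$. The same holds for all $v\in\Gamma r$. Thus $1\leq|(\lambda_j,v)|\leq|\lambda_j||v_+|$ with respect to $W_j$, and \eqref{distance} gives $\delta_r(W_j)\gg n^{-1/2}$.

\smallskip
(b) The projections $v_+$ of integral vectors form a lattice in $W$, so the numbers $|v_+|$ form a closed discrete set. Choose $[T_1,T_2]$ disjoint from it, and apply \eqref{distance}.

\smallskip
(c) Let $\Xi=W^\perp\cap V_\Z$, a primitive sublattice of rank $q$ on which $Q$ is positive definite. Consider the odd primes $\ell$ modulo which $Q|_\Xi$ is non-degenerate and split. The sum of their reciprocals diverges. For each of them, some residue $n_\ell$ is taken by $Q$ on exactly
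\[ 2\ell-2,\qquad \ell^2+\ell,\qquad \ell^3+\ell^2-\ell-1 \]
non-zero vectors of $\Xi/\ell\Xi$, for $q=2,3,4$ respectively. In each case this is a proportion at least $\ell^{-1}(1+\frac1{2\ell})$ of the non-zero vectors.

Let $k$ be a product of distinct such primes, and $H=\prod_{\ell\mid k}(1+\frac1{2\ell})$. There are $\asymp X^{q/2}$ primitive vectors $v\in\Xi$ with $Q(v)\leq X$. As $X\to\infty$, they equidistribute among the classes modulo $k$ which are non-zero modulo each $\ell\mid k$. So for large $X$, at least $c_1HX^{q/2}/k$ of them satisfy $Q(v)\equiv n_\ell\bmod\ell$ for all $\ell\mid k$, with $c_1>0$ independent of $k$. On these vectors $Q$ takes at most $X/k+1$ values, and each value accounts for at most $N_0^d$ orbits. So some orbit has $\cN_r(W,0)\gg Hn^{q/2-1}$. The number $H$ can be made arbitrarily large.

Take a sequence of such orbits with $H\to\infty$, and hence $n\to\infty$. Let $\epsilon\sqrt n=\min(H^{1/(2p)},n^{1/4})$. The right side of \eqref{asymp} is then $\ll H^{1/2}n^{q/2-1}$, so \eqref{asymp} fails.

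\smallskip
(d) Choose $k\geq1$ with $kv_\pm\in V_\Z$ for all $v\in V_\Z$. Suppose that $n\leq X$ and $\delta_r(W)<n^{-1/2}(\log n)^{1/5}$. By \eqref{distance}, $k^2n+j$ is a value of the binary form $Q|_\Xi$ for some integer $j=|kv_+|^2\ll(\log X)^{2/5}$. A positive definite integral binary form takes $O(X/\sqrt{\log X})$ values up to $X$ \cite{Be}. So there are only $O(X(\log X)^{-1/10})$ such $n$.

On the other hand, the values of $Q$ on primitive vectors contain a whole arithmetic progression. Indeed, in the notation of Lemma \ref{series}, every positive $n\equiv Q(r_0)\bmod M$ is primitively represented over each $\Z_\ell$, by Hensel's lemma. For indefinite forms in at least four variables this implies a primitive representation over $\Z$ \cite[Chapter 9, Theorem 1.5]{Ca}. So Theorem \ref{most} without the logarithm is false for $q=2$.
\end{pf}

\section{Periods of hyperk\"ahler structures and MBM classes}\label{HK}

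A {\bf simple hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. Its second integral cohomology $V_\Z$ carries the Beauville--Bogomolov--Fujiki form, of signature $(3,b_2-3)$. The monodromy group $\Gamma$ has finite index in $O(V_\Z)$ \cite{Ve}. For $b_2\geq5$ it is therefore of congruence type.

The {\bf period} of a hyperk\"ahler structure is the positive $3$-plane spanned by its three K\"ahler classes. We fix a connected component of the Teichm\"uller space of such structures; orientations of the planes can then be ignored. A negative class is {\bf MBM} if, up to monodromy, its orthogonal complement supports a face of maximal dimension of the K\"ahler cone of some deformation of the manifold. The set of MBM classes is $\Gamma$-invariant. We need only the following fact.

\begin{theorem}[\cite{AVteich}]\label{periods}
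The period map is an open embedding of the chosen component. Its image is the complement of the union of the walls of the MBM classes.
\end{theorem}

\begin{pf}[Proof of Corollary \ref{MBM}]
Let $W$ be the centre of the ball and $r$ a primitive MBM class. By Theorem \ref{periods}, no wall of the orbit $\Gamma r$ meets the ball, so $\rho\leq\delta_r(W)$. For $b_2\geq8$, Theorem \ref{main}(i) gives $n\leq K^2\rho^{-2}$. For $b_2=7,6,5$, Theorem \ref{smallq} gives $\rho\ll n^{-\kappa}(\log2n)^A$ with $\kappa=\frac12,\frac13,\frac16$ respectively.
\end{pf}

Since the image of the period map is open and non-empty, such a ball always exists for a suitable $\Omega$. Together with Lemma \ref{orbits}, this recovers the theorem of \cite{AV} that for $b_2\geq5$ the primitive MBM classes form finitely many monodromy orbits.

\end{document}
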